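\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\textup{Id}}
\newcommand{\mi}{\mathrm{i}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ot}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\title[What one can hear about the fundamental group]
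{What one can hear about the fundamental group of a spherical space form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colantonio and Lauret found isospectral spherical space forms with non-isomorphic fundamental groups.
We determine exactly how much of the fundamental group can be heard, and we allow the second manifold to be arbitrary.
If a closed Riemannian manifold $M$ is isospectral to an odd-dimensional spherical space form $S^q/G$, then $M$ is covered by a topological sphere, and $\pi_1(M)$ is a fixed point free group with as many elements of each order as $G$.
Every such group occurs, and we count them.
When $G$ has even order, we prove that $M$ has constant curvature.
This allows us to describe complete isospectral classes, of arbitrarily large size, among all closed Riemannian manifolds.
\end{abstract}

\maketitle

\section{Introduction}

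The \emph{spectrum} of a closed Riemannian manifold is the list of eigenvalues of its Laplace--Beltrami operator $\Delta$, repeated according to multiplicity.
Manifolds with equal spectra are \emph{isospectral}, and a property shared by isospectral manifolds is \emph{audible}.
The first terms of the heat trace expansion show that dimension, volume and total scalar curvature are audible.

A \emph{spherical space form} is a quotient $S^q/G$ of the unit sphere by a finite subgroup $G\subset \Ot(q+1)$ acting freely.
The abstract groups that arise in this way are called \emph{fixed point free}, and they are divided into six families, Types I--VI (see \cite{Wolf-book}).
For even $q$ the group has at most two elements, so we assume throughout that $q\geq3$ is odd.

Ikeda showed that isospectral spherical space forms have fundamental groups of the same order and with the same set of element orders \cite{Ikeda80I}.
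He also showed that these groups are isomorphic when $(q+1)/2$ is prime \cite{Ikeda80I,Ikeda80II}.
The isospectral pairs constructed by Ikeda \cite{Ikeda80lens,Ikeda83}, Gilkey \cite{Gilkey85} and Wolf \cite{Wolf01} have isomorphic fundamental groups, and so do the recent pairs of Colantonio \cite{Colantonio}.
Colantonio and Lauret \cite{CL} produced the first pairs with non-isomorphic fundamental groups, starting in dimension $15$.
They proved that several parameters of a Type I group are nevertheless audible, and raised the problem of deciding when the whole group is.

These results compare a spherical space form only with other spherical space forms (cf.\ \cite[Rem.~1.1]{CL}).
In dimension at most five this is no restriction, because the heat invariants detect constant curvature, by Berger \cite{Berger68} and Tanno \cite{Tanno73}.
Tanno's argument also covers positive curvature in dimension six.
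From dimension seven on, the relevant quadratic form in the curvature is indefinite, and the method only handles metrics whose curvature is already nearly constant (see \cite{Tanno80}).
We study the problem with no assumption on the second manifold.

\begin{question}\label{question}
Let $M$ be a closed Riemannian manifold isospectral to $S^q/G$.
Which groups can $\pi_1(M)$ be?
Must $M$ be a spherical space form?
\end{question}

Two finite groups have the same \emph{order type} if, for every $k$, they have the same number of elements of order $k$.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q\geq3$ be odd, and let $M$ be a closed Riemannian manifold isospectral to a spherical space form $S^q/G$.
\begin{enumerate}
\item The universal cover of $M$ is homeomorphic to $S^q$, and all its geodesics are closed with least period $2\pi$.
\item The group $\pi_1(M)$ is fixed point free and has the same order type as $G$.
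\item If $|G|$ is even, then $M$ has constant sectional curvature one.
\end{enumerate}
\end{theorem}

Part (3) applies to every group of Types II--VI and to all the pairs constructed in \cite{CL}.
When $q+1$ is a power of two, it applies to every spherical space form with non-cyclic fundamental group.

Part (2) cannot be improved, as the next theorem shows.
For an odd prime $p$ dividing $|G|$, let $P$ be a Sylow $p$-subgroup of $G$, which is cyclic.
We set
\begin{equation}\label{eq:nu}
d_p=[N_G(P):C_G(P)]
\qquad\text{and}\qquad
\nu(G)=\frac{\prod_p\varphi(d_p)}{\varphi(\lcm_p d_p)},
\end{equation}
where $\varphi$ is Euler's function and $p$ runs over the odd prime divisors of $|G|$.
We call the group $G$ \emph{audible} if it is isomorphic to the fundamental group of every closed Riemannian manifold that is isospectral to an odd-dimensional spherical space form with fundamental group $G$.

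\begin{theorem}\label{thm:groups}
Let $G$ be a fixed point free group.
For a group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ is the fundamental group of a closed Riemannian manifold isospectral to some odd-dimensional spherical space form with fundamental group $G$.
\item[(b)] $\Gamma$ and $G$ are the fundamental groups of two strongly isospectral spherical space forms of odd dimension.
\item[(c)] $\Gamma$ is fixed point free and has the same order type as $G$.
\end{enumerate}
Up to isomorphism there are exactly $\nu(G)$ such groups.
In particular, $G$ is audible if and only if $\gcd(d_p,d_{p'})\leq2$ for any two distinct odd primes $p,p'$ dividing $|G|$.
\end{theorem}

Here \emph{strongly isospectral} means isospectral for all natural elliptic operators on natural bundles.
The dimension is allowed to vary in Theorem~\ref{thm:groups}, and fewer groups may occur in a prescribed dimension.
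For instance, we will see that the fundamental group is always determined when $q=7$, one of the two dimensions left undecided in \cite[Question~5.1]{CL}.

\begin{corollary}\label{cor:audible}
Let $M$ be as in Theorem~\ref{thm:main}.
Then $\pi_1(M)$ and $G$ belong to the same one of Types I--VI and have isomorphic Sylow subgroups, and $H_*(M;\Z)\simeq H_*(S^q/G;\Z)$.
If $G$ is cyclic or $q=7$, then $\pi_1(M)\simeq G$.
\end{corollary}

By the \emph{isospectral class} of a manifold we mean the set of all isometry classes of closed Riemannian manifolds isospectral to it.
Theorem~\ref{thm:main}(3) makes it possible to determine such classes completely.

\begin{theorem}\label{thm:classes}
\hfill
\begin{enumerate}
\item An odd-dimensional homogeneous spherical space form with fundamental group of even order is the only element of its isospectral class.
\item Every fixed point free group $G$ of even order is the fundamental group of spherical space forms, in infinitely many dimensions, whose isospectral class has exactly $\nu(G)$ elements.
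These elements have pairwise non-isomorphic fundamental groups.
\item The $15$-dimensional pair in \cite[Rem.~4.5]{CL} is a complete isospectral class.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that $M$ has constant curvature when $|G|$ is odd and $q\geq7$.
That case contains the classical problem of hearing the round sphere, and we leave it open.
\end{remark}

The proof of Theorem~\ref{thm:main} starts from the observation of Duistermaat and Guillemin \cite{DG} that a spectrum of this kind forces the geodesic flow to be periodic.
Zelditch \cite{Zelditch} used it to study Laplacians with the multiplicities of a sphere or a projective space.
The topology of manifolds with periodic geodesic flow also enters the recent work of Liu and Xu \cite{LiuXu} on complex projective space.
We rely on theorems of Bott, Samelson and McCleary, of Radeschi and Wilking, and of Lin and Schmidt, all recalled in Theorem~\ref{thm:besse}.
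They give no information on the length of the geodesics or on the relation between $\pi_1(M)$ and $G$.
We obtain both from a volume formula and from a positivity argument that prevents cancellation in the wave trace.

Section~\ref{sec:prelim} collects the background.
Section~\ref{sec:ordertype} classifies fixed point free groups by order type.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:audible}, and the remaining statements in Section~\ref{sec:classes}.
We finish with three questions.

\section{Preliminaries}\label{sec:prelim}

All manifolds are connected, and $q=2h+1\geq3$.
For a finite group $G$, we write $\sigma(G)$ for the set of orders of its elements and $|G|_p$ for the order of a Sylow $p$-subgroup.

\subsection{Spherical space forms}

Let $S^q/G$ be a spherical space form and let $g\in G$ have order $k$.
No non-trivial power of $g$ has the eigenvalue $1$, so \emph{every eigenvalue of $g$ is a primitive $k$-th root of unity}.

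The eigenvalues of $S^q/G$ are among the numbers $j(j+2h)$, $j\geq0$.
By \cite[Thm.~2.2]{Ikeda80I}, the multiplicity of $j(j+2h)$ is the coefficient of $z^j$ in
\begin{equation}\label{eq:F}
F_G(z)=\frac{1-z^2}{|G|}\sum_{g\in G}\frac1{\det(\Id-zg)}.
\end{equation}
If there is a bijection $G_1\to G_2$ preserving characteristic polynomials, then $S^q/G_1$ and $S^q/G_2$ are strongly isospectral \cite[Cor.~2.13]{Wolf01}.

\subsection{Fixed point free groups}

In a fixed point free group, every subgroup whose order is a product of two primes is cyclic.
The Sylow subgroups are cyclic, except that those for the prime $2$ may be generalized quaternion.

The classification of Zassenhaus, Vincent and Wolf \cite[Thms.~6.1.11 and 6.3.1]{Wolf-book} lists presentations for the six types.
They exhibit $G$ as a semidirect product $K\rtimes H$ of groups of coprime orders, where $K$ has odd order and cyclic Sylow subgroups, and $H$ is as follows.
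\[
\begin{array}{cll}
\text{Type}& H & H/[H,H]\\ \hline
\rule{0pt}{13pt}\text{I}& \text{a cyclic $2$-group, possibly trivial}& H\\
\text{II}& \text{the generalized quaternion group $Q_{2^a}$, $a\geq3$}& \Z_2\times\Z_2\\
\text{III}& T_v^*=Q_8\rtimes\Z_{3^v},\ v\geq1& \Z_{3^v}\\
\text{IV}& \text{$O_v^*$, which contains $T_v^*$ with index $2$}& \Z_2\\
\text{V}& \SL(2,5)& 1\\
\text{VI}& \text{a group containing $\SL(2,5)$ with index $2$}& \Z_2
\end{array}
\]
(In the presentations for Types I--IV, $K$ is generated by $A$ and by the part of $B$ of order prime to $2|H|$.)
Within each row, $H$ is determined by its order.
In Types III, IV, V and VI, the group $H$ has a cyclic normal subgroup of order $\equiv2\pmod 4$ with quotient $A_4$, $S_4$, $A_5$ and $S_5$ respectively.

\begin{lemma}\label{lem:structure}
Let $G$ be a fixed point free group, or a group of odd order with cyclic Sylow subgroups; in the second case put $K=G$ and $H=1$.
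Then
\[
G\simeq C\rtimes D,\qquad D=Z\times H,
\]
where $C$ and $Z$ are cyclic of odd order, the orders of $C$, $Z$ and $H$ are pairwise coprime, and $D$ acts non-trivially on each non-trivial Sylow subgroup of $C$.
\end{lemma}

\begin{proof}
By Burnside's theorem \cite[Thm.~5.4.1]{Wolf-book}, $K_1=[K,K]$ and $K/K_1$ are cyclic of coprime orders.
Put $C=[G,G]\cap K$.
Since $\Aut(K_1)$ is abelian, $K_1$ is central in $C$.
As $C/K_1$ is cyclic, $C$ is abelian, hence cyclic.

The group $C/K_1$ equals $[K/K_1,H]$.
By coprimality, this is the product of the Sylow subgroups of $K/K_1$ on which $H$ acts non-trivially.
So $C$ is a normal Hall subgroup of $G$ and $G/C\simeq (K/C)\times H$.
The Schur--Zassenhaus theorem gives the decomposition, with $Z=K/C$.
Finally, a central Sylow subgroup is a direct factor, so a non-trivial one cannot lie in $[G,G]$.
\end{proof}

For a prime $p$ dividing $|C|$, let $C_p$ be the Sylow $p$-subgroup of $C$.
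The group $D$ acts on it through a homomorphism
\[
\chi_p\colon D\to \mu_{p-1},
\]
where $\mu_{p-1}$ is the cyclic subgroup of order $p-1$ of $\Aut(C_p)$.
The image of $\chi_p$ has order $d_p>1$.
For $p$ dividing $|Z|$ we have $d_p=1$.

Let $c=\prod_p c_p\in C$ and let $x\in D$ have order $k$.
The $p$-component of $(cx)^k\in C$ is $c_p$ raised to the power $1+\chi_p(x)+\dots+\chi_p(x)^{k-1}$.
If $\chi_p(x)\neq1$, then $\chi_p(x)-1$ is prime to $p$, and this component is trivial.
Therefore
\begin{equation}\label{eq:order}
\ord(cx)=\ord(x)\prod_{p\,:\,\chi_p(x)=1}\ord(c_p).
\end{equation}

\subsection{Manifolds all of whose geodesics are closed}

We will use the following known results.

\begin{theorem}\label{thm:besse}
Let $M$ be a Riemannian manifold of odd dimension $q\geq5$ all of whose geodesics are closed, and let $X$ be its universal cover.
\begin{enumerate}
\item \textup{(Bott, Samelson, McCleary; see \cite[Thm.~1.1]{ALR})} $X$ is homeomorphic to $S^q$, and all its geodesics are closed.
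\item \textup{(Radeschi and Wilking \cite[Thm.~A]{RW})} All unit speed geodesics of $X$ have the same least period.
\item \textup{(Lin and Schmidt \cite{LinSchmidt}; see also \cite[Thm.~A]{ALR})} If $X$ has an isometric involution without fixed points, then $X$ is a round sphere.
\end{enumerate}
\end{theorem}

\section{The order type}\label{sec:ordertype}

In this section we find all fixed point free groups with a given order type.

\subsection{Twists}

Let $G=C\rtimes D$ be a fixed point free group, decomposed as in Lemma~\ref{lem:structure}.
A \emph{twist} of $G$ is a semidirect product $C\rtimes D$ defined by homomorphisms $\chi_p'\colon D\to\mu_{p-1}$ such that $\ker\chi'_p=\ker\chi_p$ for all $p$ dividing $|C|$.

\begin{theorem}\label{thm:twists}
A group is fixed point free with the same order type as $G$ if and only if it is isomorphic to a twist of $G$.
In this case it belongs to the same one of Types I--VI as $G$.
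\end{theorem}

\begin{proof}
Let $\Gamma$ be a twist of $G$.
By \eqref{eq:order}, it has the same order type as $G$.
Put $D_0=\bigcap_p\ker\chi_p$, so that $G_0=C\times D_0$ is a normal subgroup of both $G$ and $\Gamma$.
An element $x\in D$ of prime order $\ell$ lies in $D_0$, since otherwise $G$ would contain a non-cyclic subgroup of order $p\ell$ for some $p$.
Thus $G_0$ contains every element of prime order of $\Gamma$.

Restrict a fixed point free representation of $G$ to $G_0$, and induce it to $\Gamma$.
On $G_0$ the result is a sum of fixed point free representations.
Every non-trivial element of $\Gamma$ has a non-trivial power in $G_0$, so it fixes no non-zero vector.
Hence $\Gamma$ is fixed point free.

For the converse, we show that the order type of a fixed point free group determines its type, the groups $C$ and $D$, and the family of kernels up to an automorphism of $D$.

\begin{claim}
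The order type determines $d_p$ for every odd prime $p$ dividing $|G|$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
An element of order divisible by $|G|_p$ is uniquely the product of a generator of a Sylow $p$-subgroup $P$ and an element of $C_G(P)$ of order prime to $p$.
Since $C_G(P)$ is the direct product of $P$ and a group of order prime to $p$, the number of these elements is
\[
[G:N_G(P)]\;\varphi(|P|)\;\frac{|C_G(P)|}{|P|}=\Big(1-\frac1p\Big)\frac{|G|}{d_p}.\qedhere
\]
\end{proof}

\begin{claim}
The order type determines the type of $G$, and hence $H$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
Type I is characterized by $|G|_2\in\sigma(G)$.
In Type II, every subgroup of index at most two in $H$ has an element of order $4$.
Thus both $4|G|_3$ and $4|G|_5$ belong to $\sigma(G)$.

In Types III and IV, the subgroup $Q_8\subset[H,H]$ centralizes $C$ and $Z$, so $4|G|_5\in\sigma(G)$.
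On the other hand $4|G|_3\notin\sigma(G)$, because an element of this order would map to an element of order $6$ in $A_4$ or $S_4$.
In Types V and VI, we have $4|G|_5=20\notin\sigma(G)$, because $S_5$ has no element of order $10$.
Finally, $|G|_2=8$ in Types III and V, while $|G|_2=16$ in Types IV and VI.
\end{proof}

Now $|C|$ is the product of the numbers $|G|_p$ over the odd primes $p\nmid|H|$ with $d_p>1$.
So $C$, $Z$ and $D$ are determined.
Outside Type II, the group $D/[D,D]$ is cyclic, so $d_p$ determines $\ker\chi_p$ and we are done.

In Type II, the odd part of $d_p$ determines the kernel of $\chi_p|_Z$.
The character $\epsilon_p=\chi_p|_H$ has order at most two, and it is non-trivial exactly when $d_p$ is even.
Suppose that $p\neq p'$ and that $d_p$ and $d_{p'}$ are even.
By \eqref{eq:order}, the proportion of elements of $G$ of order divisible by $|C_p|\,|C_{p'}|$ is
\[
\frac{(1-1/p)(1-1/p')}{[D:\ker\chi_p\cap\ker\chi_{p'}]}.
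\]
The denominator is divisible by $4$ if and only if $\epsilon_p\neq\epsilon_{p'}$.
So the order type tells us which of the $\epsilon_p$ coincide.

If $H=Q_8$ this suffices, since $\Aut(Q_8)$ permutes the three subgroups of index two arbitrarily.
If $H=Q_{2^a}$ with $a\geq4$, then exactly one subgroup of index two is cyclic, and an automorphism interchanges the other two.
A non-trivial $\epsilon_p$ has the cyclic one as its kernel if and only if $2^{a-1}p\in\sigma(G)$.
This completes the proof.
\end{proof}

\begin{proposition}\label{prop:count}
The twists of $G$ form exactly $\nu(G)$ isomorphism classes.
Moreover, $\nu(G)=1$ if and only if $\gcd(d_p,d_{p'})\leq2$ for all distinct odd primes $p,p'$ dividing $|G|$.
\end{proposition}

\begin{proof}
Let $d$ be the least common multiple of the $d_p$ with $p$ dividing $|C|$.
There are $\prod_{p\mid|C|}\varphi(d_p)$ families $\chi'=(\chi'_p)$ defining twists.
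The group $\Z_d^\times$ acts freely on them by $\chi'\mapsto(\chi')^t$.
We check that its orbits are the isomorphism classes.

Any isomorphism between twists preserves the normal Hall subgroup $C$, and $\Aut(C)$ is abelian.
So $\chi'$ and $\chi''$ define isomorphic groups if and only if $\chi''=\chi'\circ\alpha$ for some $\alpha\in\Aut(D)$.
Outside Type II, such an $\alpha$ acts on the cyclic group $D/[D,D]$ by a power map.
In Type II it acts on $Z$ by a power map, and it fixes each $\epsilon_p$ because it preserves $\ker\chi_p$.
In both cases $\chi''=(\chi')^t$ with $t$ prime to $d$.

Conversely, represent a class in $\Z_d^\times$ by an integer $t$ prime to $|D|$.
We need an automorphism of $D$ inducing the $t$-th power map on $D/[D,D]$.
On $Z$, and on $H$ in Type I, we take the $t$-th power map.
In Types II, IV, V and VI we take the identity on $H$.
In Type III we take the $t$-th power map on $\Z_{3^v}$.
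We extend it to $Q_8$ by the identity if $t\equiv1\pmod3$, and otherwise by an element of $\Aut(Q_8)\simeq S_4$ that conjugates the given automorphism of order three to its inverse.

The number of classes is therefore $\prod_{p\mid|C|}\varphi(d_p)/\varphi(d)$.
Such a quotient is a product of factors indexed by the primes $\ell$.
If $\ell^{a_p}$ is the $\ell$-part of $d_p$, the factor for $\ell$ is the product of all the $\varphi(\ell^{a_p})$, with one largest term omitted.

The odd primes dividing $|D|$ have $d_p\leq2$, except that $d_5$ may be $4$ in Types V and VI.
In those types no $d_p$ with $p\mid|C|$ is divisible by $4$.
Including these primes therefore changes no factor, and the number of classes is $\nu(G)$.
The description of the factors also gives the criterion for $\nu(G)=1$.
\end{proof}

\subsection{Groups of odd order}

For odd orders, less information suffices.
The next lemma is close to \cite[Prop.~3.5]{CL}, but only one of the two groups is assumed to be fixed point free.

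\begin{lemma}\label{lem:odd}
Let $G$ be a fixed point free group of odd order, and let $\Gamma$ be a group with cyclic Sylow subgroups.
If $|\Gamma|=|G|$ and $\sigma(\Gamma)=\sigma(G)$, then $\Gamma$ is isomorphic to a twist of $G$.
\end{lemma}

\begin{proof}
Write $\Gamma=C\rtimes Z$ as in Lemma~\ref{lem:structure}, and let $P\neq1$ be a Sylow $p$-subgroup.
The Sylow subgroups of the centralizer $C_\Gamma(P)$ are cyclic, so
\[
|C_\Gamma(P)|=\lcm\{k\in\sigma(\Gamma): |P| \text{ divides } k\}.
\]
If $p$ divides $|C|$, then $[\Gamma:C_\Gamma(P)]=d_p$, which divides $p-1$.
If $p$ divides $|Z|$, then $d_p=1$, and $[\Gamma:C_\Gamma(P)]$ is the product of the $|C_{p'}|$ with $p\mid d_{p'}$.
All these primes $p'$ exceed $p$.
In both cases
\[
d_p=\gcd\big([\Gamma:C_\Gamma(P)],\,p-1\big).
\]
The same formulas hold for $G$, so the two groups have the same numbers $d_p$.
These numbers determine $C$, $Z$ and, since $Z$ is cyclic, the kernels of the $\chi_p$.
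\end{proof}

\section{Audible properties}\label{sec:audible}

We now prove Theorem~\ref{thm:main}.
We begin with the case in which both manifolds have constant curvature.
Then we develop two tools for manifolds whose geodesics all have the same least period.

\subsection{Hearing the order type among spherical space forms}

Ikeda's method of separating the poles of $F_G$ (see \cite[\S2]{Ikeda80I}) gives the following.

\begin{proposition}\label{prop:poles}
For each $k$, isospectral spherical space forms $S^q/G$ have the same rational function
\[
R_k(z)=\sum_{g\in G,\ \ord(g)=k}\frac1{\det(\Id-zg)}.
\]
In particular, their fundamental groups have the same order type.
\end{proposition}

\begin{proof}
The volume determines $|G|$, so by \eqref{eq:F} the spectrum determines $\sum_kR_k$.
Each $R_k$ vanishes at infinity and has poles only at primitive $k$-th roots of unity.
By uniqueness of partial fractions, each $R_k$ is determined.
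The number of elements of order $k$ is $R_k(0)$.
\end{proof}

\subsection{The volume}

The formula below is due to Weinstein \cite{Weinstein} in even dimensions.
Yang \cite{Yang} proved it in odd dimensions for the purposes of the Blaschke conjecture, where geodesics do not intersect themselves.
We have no control over self-intersections, so we give a proof that does not use them.

\begin{proposition}\label{prop:volume}
Let $X$ be a Riemannian manifold homeomorphic to $S^q$, with $q=2h+1\geq3$, whose unit speed geodesics are all closed with least period $L$.
Then
\[
\vol(X)=\Big(\frac L{2\pi}\Big)^q\vol(S^q).
\]
\end{proposition}

\begin{proof}
\setcounter{claim}{0}
Cohomology has integer coefficients, and identities between classes are understood up to sign.
Let $U$ be the unit tangent bundle of $X$.
The geodesic flow makes it a principal circle bundle $f\colon U\to Y$ over a closed manifold of dimension $4h$.
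Let $e\in H^2(Y)$ be its Euler class.

We recall Weinstein's observation.
If $\alpha$ is the canonical contact form on $U$, then $\alpha/L$ is a connection form, so
\[
L^q\,|\langle e^{2h},[Y]\rangle|=\Big|\int_U\alpha\wedge(d\alpha)^{2h}\Big|=(2h)!\,\vol(S^{2h})\vol(X).
\]
It suffices to show that $|\langle e^{2h},[Y]\rangle|=2$.
Indeed, this applies to the unit sphere as well, and the formula follows by comparison.

The manifold $U$ is simply connected.
Its cohomology is $\Z$ in degrees $0$, $2h$, $2h+1$ and $4h+1$, and zero otherwise.
The group $H^{2h+1}(U)$ is generated by the pull-back $y$ of a generator $\omega$ of $H^q(X)$.
Put $b=f_!\,y\in H^{2h}(Y)$, where $f_!$ is integration along the fiber.

\begin{claim}\label{claim:gysin}
$|\langle e^{2h},[Y]\rangle|$ is the index of $\Z f^*b$ in $H^{2h}(U)$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
Consider the Gysin sequence
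\[
\cdots\to H^{i-2}(Y)\xrightarrow{\ e\ }H^i(Y)\xrightarrow{f^*}H^i(U)\xrightarrow{f_!}H^{i-1}(Y)\xrightarrow{\ e\ }H^{i+1}(Y)\to\cdots.
\]
Below degree $2h$, it shows that $H^*(Y)$ is spanned by the powers of $e$.
Hence $f^*\colon H^{2h}(Y)\to H^{2h}(U)$ is onto with kernel $\Z e^h$.

Multiplication by $e$ from $H^{i}(Y)$ to $H^{i+2}(Y)$ is onto with kernel $\Z b$ for $i=2h$.
It is bijective for even $i$ with $2h<i<4h$.
Hence multiplication by $e^h$ maps $H^{2h}(Y)$ onto $H^{4h}(Y)\simeq\Z$ with kernel $\Z b$.
Both numbers in the claim are thus equal to the order of $H^{2h}(Y)/(\Z e^h+\Z b)$.
\end{proof}

Let $\Lambda$ be the Hilbert manifold of $H^1$-loops $\R/\Z\to X$, and let $\ev\colon\Lambda\times S^1\to X$ be the evaluation map.
Set
\[
u=\pr_!\ev^*\omega\in H^{2h}(\Lambda),
\]
where $\pr$ is the projection onto the first factor.
Let $s\colon U\to\Lambda$ send $v$ to the loop $t\mapsto\exp(tLv)$.
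The pull-back of the bundle $f$ along $f$ is $U\times S^1$, which maps to $U$ by the geodesic flow.
Naturality of integration along the fiber therefore gives
\begin{equation}\label{eq:su}
f^*b=s^*u.
\end{equation}

The cohomology of the based loop space $\Omega X$ is a divided power algebra on one generator of degree $2h$, and $u$ restricts to this generator.
It follows that the Serre spectral sequence of $\Omega X\to\Lambda\to X$ collapses.
Consequently, $H^i(\Lambda)=0$ for $0<i<2h$, the class $u$ generates $H^{2h}(\Lambda)\simeq\Z$, and $u^2$ is twice a generator of $H^{4h}(\Lambda)\simeq\Z$.

\begin{claim}\label{claim:morse}
$s^*u$ is twice a generator of $H^{2h}(U)$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
We apply Morse--Bott theory to the energy on $\Lambda$ (see \cite[\S1]{RW}).
Its critical points are the constant loops and, for each $j\geq1$, the manifold $B_j\simeq U$ of geodesics of length $jL$.
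All normal Jacobi fields are $L$-periodic, so the $B_j$ are non-degenerate.

Every vector field along a closed geodesic is the sum of a periodic Jacobi field and a field vanishing at the base point.
The former lies in the kernel of the Hessian.
So the index $i_j$ of $B_j$ is the index with fixed end points, and Morse's index theorem gives
\[
i_j=j\,i_1+2h(j-1).
\]

Let $E\to B_1$ be the negative bundle, which has rank $i_1$ and is orientable because $U$ is simply connected.
Up to homotopy, $\Lambda$ arises from $X$ by attaching the disc bundle $DE$ along its boundary $SE$, and then cells of dimension at least $i_2$.
Hence the characteristic map induces isomorphisms
\begin{equation}\label{eq:thom}
H^i(\Lambda,X)\simeq H^i(DE,SE)\qquad\text{for } i\leq i_2-2,
\end{equation}
compatible with cup products.

Since $X$ is a retract of $\Lambda$, the group $H^i(\Lambda,X)$ is the kernel of $H^i(\Lambda)\to H^i(X)$.
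It is non-zero for the first time when $i=2h$, and it equals $H^i(\Lambda)$ for $i=2h$ and $i=4h$.
As $i_1\leq i_2-2$, the isomorphisms \eqref{eq:thom} force $i_1=2h$.
Then $i_2=6h\geq4h+2$, so \eqref{eq:thom} holds in degree $4h$ too.

The generator $u$ thus corresponds to the Thom class $\tau$ of $E$, and $\tau^2$ is twice a generator.
Now $\tau^2=\tau\smile e(E)$, where $e(E)$ is the Euler class.
By the Thom isomorphism, $e(E)$ is twice a generator of $H^{2h}(U)$.
Finally, $s$ is the zero section of $E$, so $s^*u=e(E)$.
\end{proof}

The two claims and \eqref{eq:su} give $|\langle e^{2h},[Y]\rangle|=2$.
\end{proof}

\subsection{Hearing the set of orders}

The \emph{wave trace} of a closed Riemannian manifold $M$ with eigenvalues $\lambda_j$ is the tempered distribution $W_M(t)=\sum_j\cos(t\sqrt{\lambda_j})$.
By the Poisson relation \cite{Chazarain,DG}, if $t\neq0$ lies in its singular support, then $|t|$ is the length of a closed geodesic, possibly an iterated one.
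The converse is not available in general, since contributions of different geodesics might cancel.
We will exclude this for the lengths we need, using the positivity of the heat kernel.
Detecting minimizing geodesics with the heat kernel is an idea of Colin de Verdi\`ere \cite{CdV}.

In this subsection, $X$ is a closed Riemannian manifold of dimension $q$ whose unit speed geodesics are all closed with least period $L$.
The finite group $\Gamma$ acts on $X$ freely and isometrically.
We put $\delta(\gamma)=\min_x\dist(x,\gamma x)$.

\begin{lemma}\label{lem:axis}
Let $\gamma\in\Gamma$ have order $k$.
\begin{enumerate}
\item If $\gamma c(t)=c(t+\ell)$ for a unit speed geodesic $c$ and all $t$, then $\ell/L$ has order $k$ in $\R/\Z$.
\item If $k\geq2$, then $\delta(\gamma)\geq L/k$, and $\delta(\gamma_0)=L/k$ for some generator $\gamma_0$ of $\langle\gamma\rangle$.
\end{enumerate}
\end{lemma}

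\begin{proof}
(1) We have $\gamma^jc(t)=c(t+j\ell)$.
If $\gamma^j=1$, then $j\ell\in L\Z$ because $L$ is the least period.
If $j\ell\in L\Z$, then $\gamma^j$ fixes $c(0)$, so $\gamma^j=1$.

(2) Let $c$ be a segment of length $\delta(\gamma)$ from a point $x$ to $\gamma x$, with midpoint $x'$.
The path from $x'$ to $\gamma x'$ along $c$ and then $\gamma c$ has length $\delta(\gamma)$.
It is therefore minimizing and has no corner, so $\gamma c(t)=c(t+\delta(\gamma))$.
By (1), $\delta(\gamma)=jL/k$ with $j\geq1$ prime to $k$.
If $jj^*\equiv1\pmod k$, then $\gamma_0=\gamma^{j^*}$ moves $c(0)$ to $c(L/k)$, so $\delta(\gamma_0)=L/k$.
\end{proof}

We call $k\in\sigma(\Gamma)$ \emph{maximal} if it divides no other element of $\sigma(\Gamma)$.

\begin{proposition}\label{prop:wave}
\hfill
\begin{enumerate}
\item If $W_{X/\Gamma}$ is singular at $t$, then the order of $t/L$ in $\R/\Z$ belongs to $\sigma(\Gamma)$.
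\item If $k\geq2$ is maximal in $\sigma(\Gamma)$, then $W_{X/\Gamma}$ is singular at $L/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
A closed geodesic of $X/\Gamma$ lifts to a geodesic of $X$ translated by an element of $\Gamma$.
So (1) follows from the Poisson relation and Lemma~\ref{lem:axis}(1).

For (2), put $\ell=L/k$.
For $\gamma\in\Gamma$ define
\[
w_\gamma(t)=\sum_\lambda\tr(\gamma|_{E_\lambda})\cos(t\sqrt\lambda),
\]
where $E_\lambda$ runs over the eigenspaces of $X$.
This is the integral over $x\in X$ of the kernel of $\cos(t\sqrt\Delta)$ at $(x,\gamma x)$.
For every subgroup $A\subset\Gamma$ we have $\sum_{\gamma\in A}w_\gamma=|A|\,W_{X/A}$.

If $A$ is cyclic and $k\nmid|A|$, this sum is smooth near $\ell$, by (1) applied to $A$.
By induction on $|A|$, so is the sum of the $w_\gamma$ over the generators of $A$.
Since $k$ is maximal, it follows that $|\Gamma|\,W_{X/\Gamma}$ differs from
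\[
w=\sum_{\ord(\gamma)=k}w_\gamma
\]
by a distribution that is smooth near $\ell$.
We must show that $w$ is singular at $\ell$.

By finite propagation speed and Lemma~\ref{lem:axis}(2), the even distribution $w$ vanishes on $(-\ell,\ell)$.
If $p_\tau$ denotes the heat kernel of $X$, then
\begin{equation}\label{eq:gauss}
\sum_{\ord(\gamma)=k}\int_Xp_\tau(x,\gamma x)\,dx=\frac1{\sqrt{4\pi\tau}}\,\big\langle w,e^{-t^2/4\tau}\big\rangle.
\end{equation}

Suppose that $w$ is smooth near $\ell$.
Then it vanishes there to infinite order.
Using a cutoff function, write $w=w'+w''$, where $w'$ is smooth with compact support and $w''$ is supported in $|t|\geq\ell+2\varepsilon$ for some $\varepsilon>0$.
For every $N$, the contribution of $w'$ to the pairing in \eqref{eq:gauss} is bounded by a constant times
\[
\int_0^\infty r^Ne^{-(\ell+r)^2/4\tau}\,dr=O\big(\tau^{N+1}e^{-\ell^2/4\tau}\big)
\qquad(\tau\to0).
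\]
Since $w''$ is tempered, its contribution is $O(e^{-(\ell+\varepsilon)^2/4\tau})$.
So \eqref{eq:gauss} is $O(\tau^Ne^{-\ell^2/4\tau})$ for every $N$.

On the other hand, the comparison theorem of Cheeger and Yau \cite{CheegerYau} and the hyperbolic heat kernel bounds in \cite{DM} give a constant $a>0$ such that
\[
p_\tau(x,x')\geq a\,\tau^{-q/2}e^{-\dist(x,x')^2/4\tau}
\qquad\text{for all } x,x'\in X,\ 0<\tau\leq1.
\]
Choose $\gamma_0$ of order $k$ and $x_0\in X$ with $\dist(x_0,\gamma_0x_0)=\ell$.
On the ball of radius $\tau$ about $x_0$ we have $\dist(x,\gamma_0x)\leq\ell+2\tau$.
All the integrands in \eqref{eq:gauss} are positive, so its left side is at least $a'\tau^{q/2}e^{-\ell^2/4\tau}$ for some $a'>0$.
This is a contradiction.
\end{proof}

\subsection{Hearing the fundamental group and the curvature}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The manifold $M$ has dimension $q$.
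If $q=3$, it has constant curvature one \cite{Berger68,Tanno73}, and Proposition~\ref{prop:poles} finishes the proof.
We assume $q\geq5$.

The operator $P=\sqrt{\Delta+h^2}$ on $M$ is a first order pseudodifferential operator with principal symbol $|\xi|$.
Its eigenvalues are among the integers $\sqrt{j(j+2h)+h^2}=j+h$, so $e^{2\pi\mi P}=\Id$.
Let $\phi_t$ denote the geodesic flow.
By Egorov's theorem, if $A$ has order zero and principal symbol $a$, then $e^{\mi tP}Ae^{-\mi tP}$ has principal symbol $a\circ\phi_t$.
Thus $a\circ\phi_{2\pi}=a$ for every smooth function $a$ on the unit cotangent bundle, and $\phi_{2\pi}$ is the identity.

Write $M=X/\Gamma$ with $X$ simply connected.
By Theorem~\ref{thm:besse}, $X$ is homeomorphic to $S^q$, the group $\Gamma$ is finite, and the geodesics of $X$ have a common least period $L$.

Suppose first that $|\Gamma|$ is even.
Then $X$ is round, by Theorem~\ref{thm:besse}(3).
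Its curvature is one, because the average scalar curvature of $M$ is audible.
So $M$ is a spherical space form, and all three assertions follow from Proposition~\ref{prop:poles}.

Suppose now that $|\Gamma|$ is odd.
On the unit tangent bundle of $X$, the map $\phi_{2\pi}$ covers the identity of the unit tangent bundle of $M$.
It is therefore the differential $d\gamma$ of some $\gamma\in\Gamma$.
From $\phi_{-t}(v)=-\phi_t(-v)$ we get $\phi_{-2\pi}=d\gamma$ as well.
Hence $\gamma^2=1$, so $\gamma=1$, and $L=2\pi/j$ for a positive integer $j$.
Since $\vol(M)=\vol(S^q/G)$, Proposition~\ref{prop:volume} gives
\begin{equation}\label{eq:volumes}
|G|=j^q\,|\Gamma|.
\end{equation}

We claim that $j=1$.
Let $p$ be a prime divisor of $j$, and let $p^a$, $p^b$ and $p^c$ be the $p$-parts of $|G|$, $|\Gamma|$ and $j$.
By \eqref{eq:volumes}, $a=qc+b$.
The Sylow $p$-subgroups of $G$ are cyclic or generalized quaternion, so some maximal $k\in\sigma(G)$ is divisible by $p^{a-1}$.
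By Proposition~\ref{prop:wave}(2) applied to $S^q/G$, the common wave trace is singular at $2\pi/k=jL/k$.
By Proposition~\ref{prop:wave}(1) applied to $M$, the order of $j/k$ in $\R/\Z$ divides $|\Gamma|$.
Thus $a-1-c\leq b$, that is, $(q-1)c\leq1$.
This is impossible, and the claim follows.

So $L=2\pi$ and $|G|=|\Gamma|$.
This proves (1).
It also proves (3), because the present case occurs only when $|G|$ is odd.

Both quotients now satisfy the hypotheses of Proposition~\ref{prop:wave} with the same $L$.
Hence every maximal element of either $\sigma(G)$ or $\sigma(\Gamma)$ lies in the other set.
Both sets are closed under taking divisors, so $\sigma(\Gamma)=\sigma(G)$.
Since $\Gamma$ has odd order and acts freely on a sphere, its Sylow subgroups are cyclic \cite[\S VI.9]{Brown}.
Lemma~\ref{lem:odd} and Theorem~\ref{thm:twists} now give (2).
\end{proof}

\section{Isospectral classes}\label{sec:classes}

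In this section we realize every twist by a spherical space form, and we prove the remaining results from the introduction.

\subsection{Rational and homogeneous spherical space forms}

We call $S^q/G$ \emph{rational} if $\tr g$ is rational for all $g\in G$.
In this case the characteristic polynomial of an element of order $k$ has rational coefficients, so it is a power of the $k$-th cyclotomic polynomial.
The character of $G$ is then determined by $q$.
Hence a rational spherical space form is determined up to isometry by its dimension and its fundamental group.

\begin{proposition}\label{prop:rational}
Let $G_1,\dots,G_s$ be fixed point free groups with the same order type.
For infinitely many odd $q$, they are the fundamental groups of rational spherical space forms of dimension $q$.
For each such $q$, these manifolds are strongly isospectral.
\end{proposition}

\begin{proof}
Take a complex fixed point free representation of $G_i$, add all its Galois conjugates, and regard the sum as a real representation.
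It is fixed point free, has even degree, and has a rational character.
By taking multiples, we can give these representations a common degree $q+1$, as large as we wish.
Any bijection $G_i\to G_j$ that preserves orders then preserves characteristic polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Clearly (b) implies (a).
Theorem~\ref{thm:main}(2) shows that (a) implies (c), and Proposition~\ref{prop:rational} shows that (c) implies (b).
The other assertions follow from Theorem~\ref{thm:twists} and Proposition~\ref{prop:count}.
\end{proof}

\begin{remark}
As in \cite{CL}, let $\Gamma_d(m,n,r)=\Z_m\rtimes\Z_n$, where the generator of $\Z_n$ acts by a unit $r$ of order $d$.
The groups $\Gamma_4(65,8,8)$ and $\Gamma_3(91,9,16)$ are fixed point free and have $\nu=2$.
The second has odd order, so the corresponding pairs do not come from \cite[Thm.~4.4]{CL}.
This answers \cite[Question~5.4]{CL} in the negative.
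If $m$ is a product of $s$ distinct primes congruent to $1$ modulo $4$ and $r^2\equiv-1\pmod m$, then $\nu(\Gamma_4(m,8,r))=2^{s-1}$.
So the classes in Theorem~\ref{thm:classes}(2) can be arbitrarily large.
\end{remark}

We recall some facts from \cite[\S2.7 and \S7.6]{Wolf-book}.
A spherical space form $S^q/G$ is homogeneous if and only if every $g\in G$ is a Clifford translation, which means that all the eigenvalues of $g$ have the same real part.
The group $G$ is then isomorphic to a group of unit quaternions, and the manifold is determined by $q$ and the isomorphism class of $G$.
For earlier work on the spectra of these manifolds, see \cite{Ikeda80I,Ikeda95,Wolf01}.

\begin{proposition}\label{prop:extremes}
Let two spherical space forms be isospectral.
If one of them is rational, so is the other.
If one of them is homogeneous, so is the other.
\end{proposition}

\begin{proof}
The coefficient of $z^2$ in $1/\det(\Id-zg)$ is $\frac12\big((\tr g)^2+\tr(g^2)\big)$.
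If $g$ has order $k$, then
\[
\sum_{t\in\Z_k^\times}\tr(g^{2t})=(q+1)\sum_{t\in\Z_k^\times}e^{4\pi\mi t/k}.
\]
So $\sum_{g\in G}\tr(g^2)$ depends only on $q$ and the order type.
By Proposition~\ref{prop:poles}, the two manifolds have the same value of $T=\sum_{g\in G}(\tr g)^2$.

For $g$ of order $k$, consider the vector
\[
v(g)=(\tr g^t)_{t\in\Z_k^\times}=\sum_\lambda v_\lambda,
\qquad
v_\lambda=(\operatorname{Re}\lambda^t)_{t\in\Z_k^\times},
\]
where $\lambda$ runs over the $q+1$ eigenvalues of $g$.
The Euclidean norm $\beta_k$ of $v_\lambda$ and the sum $\alpha_k$ of its entries depend only on $k$.
The Cauchy--Schwarz and triangle inequalities give
\[
\frac{(q+1)^2\alpha_k^2}{\varphi(k)}\leq\|v(g)\|^2\leq(q+1)^2\beta_k^2.
\]
The entries of $v(g)$ are the Galois conjugates of $\tr g$, so equality holds on the left if and only if $\tr g$ is rational.
Equality holds on the right if and only if all the $v_\lambda$ coincide, that is, if and only if $g$ is a Clifford translation.

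Now $T$ is the sum of $\|v(g)\|^2$ over the cyclic subgroups $\langle g\rangle$ of $G$.
We obtain a lower and an upper bound for $T$ that depend only on $q$ and the order type.
The first is attained exactly by the rational spherical space forms, and the second exactly by the homogeneous ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
In all three cases the group $G$ has even order.
By Theorems~\ref{thm:main} and~\ref{thm:twists}, every manifold in the isospectral class is a spherical space form whose fundamental group is a twist of $G$.

(1) A finite group of unit quaternions has $d_p\leq2$ for all $p$, so $\nu(G)=1$.
By Proposition~\ref{prop:extremes}, every manifold in the class is homogeneous with fundamental group $G$.
There is only one such manifold of dimension $q$.

(2) Apply Proposition~\ref{prop:rational} to the $\nu(G)$ twists of $G$.
This gives $\nu(G)$ isospectral rational spherical space forms.
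By Proposition~\ref{prop:extremes}, every manifold in their class is rational, so it is one of them.

(3) The two groups are $\Gamma_8(85,16,2)$ and $\Gamma_8(85,16,42)$, and they are not isomorphic.
They have $d_5=4$ and $d_{17}=8$, so $\nu=2$ and there is no further twist.
By \cite[Thm.~4.1 and Rem.~4.2]{CL}, each is the fundamental group of exactly one spherical space form of dimension $15$, since here $n/d=2$.
\end{proof}

\subsection{Homology and dimension seven}

\begin{proof}[Proof of Corollary~\ref{cor:audible}]
By Theorems~\ref{thm:main} and~\ref{thm:twists}, $\pi_1(M)$ is a twist of $G=C\rtimes D$.
It therefore has the same type and the same Sylow subgroups, and it is cyclic if $G$ is.

Since $|C|$ and $|D|$ are coprime, for $i>0$ we have
\begin{equation}\label{eq:cohomology}
H^i(G;\Z)\simeq H^i(D;\Z)\oplus\bigoplus_{p\mid|C|}H^i(C_p;\Z)^D
\simeq H^i(D;\Z)\oplus\bigoplus_{p\mid |C|,\ 2d_p\mid i}C_p.
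\end{equation}
So all twists of $G$ have the same integral cohomology, and hence the same homology.
As $M$ is covered by a sphere, $H_i(M;\Z)\simeq H_i(\pi_1(M);\Z)$ for $i<q$.
Also $H_q(M;\Z)\simeq\Z$, because a map of an odd-dimensional sphere without fixed points has degree one.
The same holds for $S^q/G$, which proves the assertion on homology.

Now let $q=7$.
We may assume $\nu(G)>1$.
Since $G$ acts freely on $S^7$, the group $H^8(G;\Z)$ has order $|G|$ (see \cite[\S VI.9]{Brown}).
By \eqref{eq:cohomology}, $d_p$ divides $4$ for every $p$ dividing $|C|$.
As $\nu(G)>1$, one of these numbers equals $4$.
The column $H/[H,H]$ of the table in Section~\ref{sec:prelim} shows that $G$ is of Type I and has even order.
In particular, $M$ is a spherical space form.

Let $m$ be the product of the $|C_p|$ with $d_p=4$.
A fixed generator of the cyclic group $D$ acts on the subgroup of order $m$ by a unit $r$ with $r^2\equiv-1\pmod m$.
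Put $\zeta=e^{2\pi\mi/m}$ and $c_t=\cos(2\pi t/m)$.
By \cite[Thm.~4.1]{CL}, some generator of this subgroup has the eigenvalues $\zeta^{\pm1}$ and $\zeta^{\pm r}$, each with multiplicity two.
Its generators are the only elements of order $m$ in $G$, so
\[
R_m(z)=\sum_{t\in\Z_m^\times}\frac1{(1-2c_tz+z^2)^2\,(1-2c_{tr}z+z^2)^2}.
\]
Only the four equal terms with $t=\pm1,\pm r$ have a pole at $\zeta$, and
\[
\lim_{z\to\zeta}(1-2c_1z+z^2)^2R_m(z)=\frac1{\zeta^2(c_1-c_r)^2}.
\]
Since $c_1>c_r$, Proposition~\ref{prop:poles} shows that the spectrum determines $c_r$.
The corresponding unit for $\pi_1(M)$ is therefore $\pm r=r^{\pm1}$ modulo $m$.
The characters $\chi_p$ of order two are unchanged by twisting.
So $\pi_1(M)$ is defined by the family $\chi$ or by $\chi^{-1}$, and it is isomorphic to $G$ by the proof of Proposition~\ref{prop:count}.
\end{proof}

\section{Open questions}

The first question is the part of Question~\ref{question} that we have not settled.

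\begin{question}\label{question:odd}
Let $|G|$ be odd and $q\geq7$.
Does every closed Riemannian manifold isospectral to $S^q/G$ have constant curvature?
\end{question}

By Theorem~\ref{thm:main}, a counterexample would be a quotient of a non-round metric on a topological sphere whose geodesics all have least period $2\pi$.
Such metrics exist (see \cite[Ch.~4]{Besse}), but we do not know whether they can have the required symmetries.
A negative answer to the next question would settle Question~\ref{question:odd} for every non-trivial $G$.

\begin{question}
Can a non-trivial group of odd order act freely and isometrically on a non-round Riemannian sphere all of whose geodesics are closed?
\end{question}

Theorem~\ref{thm:groups} says which pairs of groups occur, but not in which dimensions.
By Corollary~\ref{cor:audible} and the table in \cite[\S5]{CL}, the smallest dimension of isospectral spherical space forms with non-isomorphic fundamental groups is $11$ or $15$.

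\begin{question}
Given two fixed point free groups with the same order type, in which dimensions are they the fundamental groups of isospectral spherical space forms?
\end{question}

\end{document}
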